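\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Poles}{Poles}

\title{Tangent cones and poles of real zeta functions for curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Jaudon's criterion for the poles of
the real topological zeta function of a plane curve. Everything is deduced
from one fact: at the point whose blowing-up creates a given exceptional
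curve, a suitable $\Q$-divisor is effective and has multiplicity two. The
argument applies to any subtree of the dual graph, so it proves Veys' complex
criterion at the same time. We also correct the comparison between real and
complex poles.
\end{abstract}

\maketitle

\section*{Introduction}

Let $f\in\C[x,y]$ be a nonzero polynomial vanishing at the origin. Choose an
embedded resolution $\sigma$ of $f$, with components $(E_j)_{j\in J}$,
numerical data $(\nu_j,N_j)$ and strata $E_I^0$. The local topological zeta
function of Denef and Loeser \cite{DL} is
$$Z_{top,0}(f;s)=\sum_{\emptyset\neq I\subset J}
\chi(E_I^0\cap\sigma^{-1}(0))\prod_{i\in I}\frac{1}{\nu_i+sN_i}.$$
Many of the numbers $-\nu_i/N_i$ fail to be poles. Those that survive are the
subject of the monodromy conjecture (see \cite{Vey24}), and they were found by
Veys.

\begin{thm}[\cite{Vey95} Theorem 4.3]\label{thm:veys}
For the canonical resolution, the poles of $Z_{top,0}(f;s)$ are the numbers
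$-\nu_i/N_i$ such that $E_i$ is a branch of the strict transform, or an
exceptional curve meeting the other components in at least three points.
\end{thm}

For $f\in\R[x,y]$, Jaudon \cite{Jau} defines a real topological zeta function
by specializing the zeta function of Fichou \cite{Fic}. From now on
$Z_{top,0}(f;s)$ is this real function and $Z_{top,0}(f_\C;s)$ is the complex
one. Let $J_\R$ index the components that contain a real point of
$\sigma^{-1}(0)$. Our purpose is to give a simpler proof of the main theorem
of \cite{Jau}, which we state as follows.

\begin{thm}[= Theorem \ref{thm:real}]\label{thm:intro}
Let $\sigma$ be the canonical embedded resolution of $f\in\R[x,y]$. A rational
number $s_0$ is a pole of $Z_{top,0}(f;s)$ if and only if $s_0=-\nu_i/N_i$ for
some $i\in J_\R$ of one of the following types:
\begin{enumerate}[\rm(a)]
\item $E_i$ is a branch of the strict transform, so that $s_0=-1/N_i$;
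\item $E_i$ is exceptional and $(E_i\cdot\sum_{j\neq i}E_j)\geq3$;
\item $E_i$ is exceptional and meets the other components in exactly two
points, which are non-real.
\end{enumerate}
\end{thm}

Type (c), which occurs for $x^2+y^2$, is excluded by a standing assumption in
\cite{Jau} (see Remark 2.4 there and the paragraph after it). Under that
assumption the statement is \cite[Theorem 2.19]{Jau}.

The proof in \cite{Jau} adapts that of \cite{Vey95} and has four ingredients.
The first is a linear relation between the numbers
$\alpha_j=\nu_j-N_j\nu_i/N_i$ attached to the neighbours of $E_i$, obtained
from the intersection form and the adjunction formula. The second is the bound
$\alpha_j<1$ of Igusa \cite{Igu} and Loeser \cite[Proposition II.3.1]{Loe}.
The third is an inequality of Veys \cite[Lemma 2.9]{Vey95} giving the sign of
a residue. The fourth is the ordering of the dual graph around the part where
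$\nu_i/N_i$ is minimal. The second and third are quoted without proof. The
extension to ideals in \cite{VV} rests on the same ingredients.

We quote none of them, and use only the basic properties of the blowing-up of
a point. The relation and the bound come out together, because the numbers
$1-\alpha_j$ are the multiplicities of the lines in the tangent cone of an
\emph{effective} divisor of multiplicity two. The sign of a residue can then
be read term by term from one identity. Cancellation is ruled out by looking
at the path between two vertices with the same ratio, with no study of the
minimal part. Finally, the real structure only selects a subtree of the dual
graph, so nothing has to be adapted from the complex case.

Several ideas are borrowed. The plan of comparing the signs of residues is
that of \cite{Vey95}, and our path argument is a reduced form of the
monotonicity proved there. The link with log canonical models is due to Veys
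\cite{Vey97}. The $\alpha_j$ are described through tangent cones in \cite{IS},
where the bound is still taken from \cite{Loe}; another approach to bounding
them, by closed formulas, is in \cite{Bla}. Our effectivity argument is the
classical proof that an effective divisor of multiplicity at most one on a
smooth surface defines a canonical pair (see \cite[Theorem 2.29]{Kol}). Double
poles are handled in the usual way, as in \cite{GL}.

Section \ref{sec:1} expresses both zeta functions in terms of the dual graph,
and Section \ref{sec:2} contains the proof. Section \ref{sec:3} concerns the
equality
\begin{equation}\label{eq:comparison}
\Poles(Z_{top,0}(f;s))=\Poles(Z_{top,0}(f_\C;s))\cap
\{-\nu_i/N_i\mid i\in J_\R\},
\end{equation}
which is presented in \cite[Theorem 0.4 and Corollary 2.22]{Jau} as an
equivalent form of the criterion. As stated, \emph{this equality is false}
(Examples \ref{ex:1} and \ref{ex:2}). We prove that the inclusion $\subset$
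always holds, and that equality holds when no non-real component has the same
ratio $\nu/N$ as a real one.

\section{Real zeta functions and dual graphs}\label{sec:1}

\begin{notation}
Let $f\in\R[x,y]$ be nonzero with $f(0)=0$, and let
$\sigma:(X,\sigma^{-1}(0))\to(\mathbb{A}^2_\R,0)$ be its canonical embedded
resolution. If no blowing-up is needed, then $f$ is a unit times $x^Ny^M$ in
real local coordinates, its zeta function is $1/((1+sN)(1+sM))$, and Theorem
\ref{thm:intro} is clear. We therefore assume that $\sigma$ begins by blowing
up the origin. Later centres are points where normal crossings fail, so
\begin{equation}\tag{$*$}\label{eq:star}
\text{every later centre is a singular point of the reduced total transform.}
\end{equation}
This is the only minimality property we use.

We work with complex points in a neighbourhood of $\sigma^{-1}(0)$. The
components $E_j$, $j\in J$, of the total transform are thus the exceptional
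curves and the analytic branches of the strict transform. We write
$$\operatorname{div}(f\circ\sigma)=\sum_jN_jE_j,\qquad
\operatorname{div}\sigma^*(dx\wedge dy)=\sum_j(\nu_j-1)E_j,$$
so that $\nu_j=1$ for a branch, and we call $\lambda_j=\nu_j/N_j$ the
\emph{ratio} of $j$. The dual graph $G$ has vertex set $J$ and one edge for
each intersection point. As for any sequence of point blowings-up, $G$ is a
tree, and the branches are leaves. For $i\in J_\R$ exceptional, the number
$(E_i\cdot\sum_{j\neq i}E_j)$ counts real and non-real intersection points. It
is the number of neighbours of $i$ in $G$.
\end{notation}

\begin{defi}[\cite{Jau} Definition 1.19]
Let $\mu$ be the value at $1$ of the virtual Poincar\'e polynomial \cite{MP}.
It is additive, with $\mu(\text{point})=1$ and $\mu(\mathbb{P}^1(\R))=2$. With
$E_I^0=\bigcap_{i\in I}E_i\setminus\bigcup_{j\notin I}E_j$, one sets
$$Z_{top,0}(f;s)=\sum_{\emptyset\neq I\subset J}
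\mu(E_I^0\cap\sigma^{-1}(0)(\R))\prod_{i\in I}\frac1{\nu_i+sN_i}.$$
\end{defi}

In \cite{Jau} the strata are formed with the irreducible components over $\R$.
This gives the same sum, since the product attached to a point depends only on
the numerical data of the local components through it.

\begin{defi}
Let $T$ be a subtree of $G$ containing an exceptional vertex, and let $k_i$ be
the number of neighbours of $i$ in $T$. We put
$$Z_T(s)=\sum_{\substack{i\in T\\ \text{exceptional}}}\frac{2-k_i}{\nu_i+sN_i}
+\sum_{\substack{\{i,j\}\\ \text{edge of }T}}
\frac1{(\nu_i+sN_i)(\nu_j+sN_j)}.$$
A vertex of $T$ is \emph{negligible} in $T$ if it is exceptional, has at most
two neighbours in $G$, and all its neighbours lie in $T$. Otherwise it is
\emph{essential} in $T$.
\end{defi}

\begin{lem}\label{lem:graph}
The set $J_\R$ consists of the vertices fixed by complex conjugation. It spans
a subtree $G_\R$ containing the first exceptional curve, and
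$$Z_{top,0}(f;s)=Z_{G_\R}(s),\qquad Z_{top,0}(f_\C;s)=Z_G(s).$$
\end{lem}

\begin{proof}
An exceptional curve with a real centre is a projective line defined over
$\R$. One with a non-real centre is moved by conjugation and has no real
point. A branch meets $\sigma^{-1}(0)$ in a single point, which lies on no
other branch, so it is fixed exactly when this point is real. This proves the
first assertion. The unique path between two fixed vertices is fixed, so
$G_\R$ is a subtree.

Two components meet at most once, so the real intersection points are the
edges of $G_\R$. Hence for an exceptional $i\in J_\R$, the real locus of
$E_i^0$ is $\mathbb{P}^1(\R)$ minus $k_i$ points, on which $\mu$ equals
$2-k_i$. For a branch, $E_i^0$ does not meet $\sigma^{-1}(0)$. This gives the
first formula. The second follows in the same way from
$\chi(\mathbb{P}^1(\C))=2$.
\end{proof}

\section{Poles of the zeta function of a subtree}\label{sec:2}

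The real structure plays no role until Theorem \ref{thm:real}, and we regard
$\sigma$ as a sequence of blowings-up of single complex points.

\subsection{The tangent cone at a centre}

Fix an exceptional vertex $i$. The \emph{weight} at $i$ of a neighbour $j$ is
$$w_j=1-\nu_j+\lambda_iN_j=1+N_j(\lambda_i-\lambda_j).$$
It is greater than, equal to or less than $1$ according as $\lambda_j$ is less
than, equal to or greater than $\lambda_i$.

\begin{prop}\label{prop:weights}
The weights of the neighbours of $i$ in $G$ are positive, and their sum is $2$.
\end{prop}

\begin{proof}
Write $E=E_i$. On each surface of the resolution process, consider the
$\Q$-divisor
$$B=\lambda_i\operatorname{div}(f)-\operatorname{div}(dx\wedge dy)
=\sum_j(1-\nu_j+\lambda_iN_j)E_j,$$
where $f$ and $dx\wedge dy$ are pulled back to that surface. The coefficient
of $E$ is $1$, and every branch has a positive coefficient. Let $\pi$ be the
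blowing-up of a point $Q$, with exceptional curve $F$. Its Jacobian vanishes
to order one along $F$, so $B$ is replaced by
\begin{equation}\label{eq:blowup}
B'=\pi^*B-F=\widetilde B+(\mult_QB-1)F.
\end{equation}
Here a tilde denotes strict transform, and multiplicities are extended
linearly to $\Q$-divisors. In particular, $\mult_PB=2$ at the centre $P$ that
creates $E$.

\smallskip
\emph{Every component through $P$ has a positive coefficient in $B$.}
Let $0=P_0,\dots,P_r=P$ be the successive centres over which $P$ lies. The
exceptional curves through $P_k$ are created by centres among
$P_0,\dots,P_{k-1}$. By \eqref{eq:blowup}, it is therefore enough to show that
$\mult_{P_k}B>1$ for all $k$. Suppose not, and take the least $k$ with
$\mult_{P_k}B\leq1$. By minimality, the germ $C$ of $B$ at $P_k$ is effective.
The multiplicity of a curve does not increase under blowing-up, so the strict
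transforms $\widetilde C$ have multiplicity at most $1$ at $P_k,\dots,P_r$. If
$B\leq\widetilde C$ near $P_m$, then $\mult_{P_m}B\leq1$, and \eqref{eq:blowup}
gives $B\leq\widetilde C$ near $P_{m+1}$. Starting from $m=k$, we obtain
$\mult_PB\leq1$, a contradiction.

\smallskip
\emph{Restriction to $E$.}
Once $E$ exists, let $\Delta=(B-E)|_E$, and let $S$ be the set of points where
$E$ meets other components. The strict transform of a curve through $P$ cuts
out on $E$ its projectivized tangent cone, an effective divisor whose degree
is the multiplicity at $P$. Just after $P$ is blown up we have
$B-E=\widetilde B$. So at that moment $\Delta$ is effective, has degree $2$,
and has support exactly $S$.

Neither $\Delta$ nor $S$ changes afterwards. Indeed, let $\pi$ blow up a point
$Q\in E$. The strict transform $E'=\pi^*E-F$ maps isomorphically onto $E$, and
\eqref{eq:blowup} gives $B'-E'=\pi^*(B-E)$, so $\Delta$ is preserved. By
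\eqref{eq:star} the point $Q$ was in $S$, and it remains in $S$ because $E'$
meets $F$ there.

On $X$ the crossings are normal, so $S$ has one point for each neighbour $j$,
and the coefficient of $\Delta$ at this point is $w_j$.
\end{proof}

\subsection{The sign of a contribution}

Let $T$ be a subtree of $G$ containing an exceptional vertex. Suppose that
$i\in T$ has no neighbour in $T$ of ratio $\lambda_i$. We denote by
$\mathcal R_i$ the residue at $-\lambda_i$ of the sum of the terms of $Z_T$
that involve $i$.

\begin{lem}\label{lem:sign}
One has $\mathcal R_i=0$ if and only if $i$ is negligible in $T$. If $i$ has a
neighbour in $T$ of smaller ratio, then $\mathcal R_i\leq0$.
\end{lem}

\begin{proof}
If $i$ is a branch, its only neighbour $j$ lies in $T$, and
$\mathcal R_i=1/(N_iN_j(\lambda_j-\lambda_i))$. Both assertions follow.

Let $i$ be exceptional. In the sums below, $j$ runs over the neighbours of $i$
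in $G$, and $\varepsilon_j$ is $1$ if $j\in T$ and $0$ otherwise. Since
$\nu_j+sN_j$ takes the value $1-w_j$ at $s=-\lambda_i$, we have
$$N_i\mathcal R_i=2-k_i+\sum_{j\in T}\frac1{1-w_j}
=2+\sum_{j\in T}\frac{w_j}{1-w_j}.$$
If $w_j<1$ for all neighbours $j\in T$, this is positive. In that case $i$ is
essential, because at most two weights smaller than $1$ cannot add up to $2$.

Otherwise $w_l>1$ for some neighbour $l\in T$, that is,
$\lambda_l<\lambda_i$. Put $t=\sum_{j\neq l}w_j=2-w_l<1$. Then
$2+\frac{w_l}{1-w_l}=-\frac{t}{1-t}$, and therefore
$$N_i\mathcal R_i=\sum_{j\neq l}w_j
\left(\frac{\varepsilon_j}{1-w_j}-\frac1{1-t}\right).$$
As $0<w_j\leq t<1$, every term is $\leq0$. The term of index $j$ vanishes
exactly when $j\in T$ and $w_j=t$, and $w_j=t$ means that $j$ is the only
neighbour besides $l$. So the sum vanishes exactly when $i$ is negligible.
\end{proof}

\subsection{Paths in the dual graph}

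\begin{thm}\label{thm:tree}
The poles of $Z_T$ are the numbers $-\lambda_i$ with $i$ essential in $T$.
\end{thm}

\begin{proof}
Fix $\lambda\in\Q$ and let $V=\{i\in T\mid\lambda_i=\lambda\}$. We must show
that $-\lambda$ is a pole if and only if $V$ contains an essential vertex.

Assume first that two vertices of $V$ are adjacent. The coefficient of
$(s+\lambda)^{-2}$ in $Z_T$ is a non-empty sum of terms $1/(N_iN_j)$, so
$-\lambda$ is a pole. An end $i$ of a longest path in $V$ has exactly one
neighbour in $V$. If $i$ were negligible, this neighbour would have weight
$1$, and Proposition \ref{prop:weights} would give a second neighbour of
weight $1$, also in $V$. So $i$ is essential.

Assume now that no two vertices of $V$ are adjacent. Then $-\lambda$ is at
most a simple pole, with residue $\sum_{i\in V}\mathcal R_i$. If $|V|\leq1$,
Lemma \ref{lem:sign} concludes. If $|V|\geq2$, take $i\in V$ and a path
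$i=i_0,i_1,\dots,i_n$ in $T$ to another vertex of $V$. Its interior vertices
are exceptional, and by Proposition \ref{prop:weights} a neighbour of weight
$>1$ forces all other neighbours to have weight $<1$. In terms of ratios,
$$\lambda_{i_{m-1}}<\lambda_{i_m}\ \Longrightarrow\
\lambda_{i_m}<\lambda_{i_{m+1}}\qquad(0<m<n).$$
Since $\lambda_{i_n}=\lambda_{i_0}$, the first step cannot be an increase. As
$i_1\notin V$, we get $\lambda_{i_1}<\lambda_i$. By Lemma \ref{lem:sign},
$\mathcal R_i\leq0$ for every $i\in V$, with equality exactly for the
negligible vertices. The residue is thus nonzero if and only if $V$ contains
an essential vertex.
\end{proof}

For $T=G$ this is Theorem \ref{thm:veys}; the argument does not use that the
coefficients of $f$ are real. For $T=G_\R$ it gives the real criterion.

\begin{thm}\label{thm:real}
The poles of $Z_{top,0}(f;s)$ are the numbers $-\nu_i/N_i$, where $i\in J_\R$
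is of one of the types {\rm(a)}, {\rm(b)}, {\rm(c)} of Theorem
\ref{thm:intro}.
\end{thm}

\begin{proof}
The non-real neighbours of a vertex of $G_\R$ come in conjugate pairs. Hence
the essential vertices of $G_\R$ are exactly those of types (a), (b) and (c).
Apply Lemma \ref{lem:graph} and Theorem \ref{thm:tree}.
\end{proof}

\begin{rem}
A vertex $i$ of type (c) has no neighbour in the tree $G_\R$. It is then the
only real component, and $Z_{top,0}(f;s)=2/(\nu_i+sN_i)$.
\end{rem}

\section{Real poles and complex poles}\label{sec:3}

\begin{cor}
One always has
$$\Poles(Z_{top,0}(f;s))\subset\Poles(Z_{top,0}(f_\C;s))\cap
\{-\nu_i/N_i\mid i\in J_\R\}.$$
Equality holds if $\lambda_j\neq\lambda_i$ whenever $i\in J_\R$ and
$j\notin J_\R$.
\end{cor}

\begin{proof}
A vertex of type (a) or (b) is essential in $G$. The two neighbours of a
vertex $i$ of type (c) are conjugate, so both have weight $1$, and
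$-\lambda_i$ is a double pole of $Z_G$. This proves the inclusion.
Conversely, an element of the right-hand side is $-\lambda_j$ for some $j$
essential in $G$, and the hypothesis forces $j\in J_\R$. Such a vertex is of
type (a) or (b).
\end{proof}

\begin{ex}\label{ex:1}
Let $f=(x^2+y^2)^3(y^2-x^3)$. The resolution has three exceptional curves
$E_1,E_2,E_3$, all real, with data $(\nu,N)=(2,8)$, $(3,9)$, $(5,18)$. The
curve $E_3$ meets $E_1$, $E_2$ and the strict transform of the cusp. The curve
$E_1$ also meets two conjugate branches with data $(1,3)$. Directly from the
definitions,
\begin{align*}
Z_{top,0}(f;s)&=\frac1{2+8s}+\frac1{3+9s}
+\frac1{5+18s}\left(-1+\frac1{2+8s}+\frac1{3+9s}+\frac1{1+s}\right)\\
&=\frac{13s^2+21s+5}{(1+s)(1+4s)(5+18s)},\\
Z_{top,0}(f_\C;s)&=Z_{top,0}(f;s)-\frac{3s}{(1+3s)(1+4s)}.
\end{align*}
The number $-\frac13$ is a pole of the complex function, and it equals
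$-\nu_2/N_2$ with $2\in J_\R$. It is not a pole of the real function, so
\eqref{eq:comparison} fails.
\end{ex}

\begin{ex}\label{ex:2}
The equality can also fail for a reduced polynomial. Let
$f=((x^2+y^2)^2+x^5)(y^5-x^8)$. The real exceptional curves form a chain with
data
$$(2,9),\quad(5,23),\quad(13,60),\quad(8,36),\quad(3,12),$$
and the real branch meets the middle one. The first curve also meets two
conjugate exceptional curves with data $(5,20)$, each of which has three
neighbours. By Theorem \ref{thm:tree}, the real poles are $-\frac29$,
$-\frac{13}{60}$ and $-1$, whereas $-\frac5{20}=-\frac3{12}$ is a complex pole
and a real candidate. This example also shows that the exceptional curves in
the criterion must be taken in $J_\R$, as they are in the proof given in
\cite{Jau}.
\end{ex}

\end{document}
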